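# Generalized Kähler structures with arbitrarily large Poisson tensor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonechi, Qiu and Tarlini solved Hitchin's flow for a toric Poisson structure on $\mathbb{CP}^2$ and obtained a generalized Kähler metric for small flow time. We remove the restrictions to small time, to toric Poisson structures and to $\mathbb{CP}^2$. On every Poisson del Pezzo surface, and for every $T$, a suitable Hamiltonian keeps Hitchin's metric positive for all $0<t\le T$. More generally, if a holomorphic Poisson structure on a compact Kähler surface has a zero, then every Kähler class contains a generalized Kähler structure with exactly that Poisson tensor.

## 1. Introduction

### Setting

Let $(M,I)$ be a compact connected complex manifold, and let $\sigma=Q-iIQ$ be a holomorphic Poisson structure with $Q$ real. We regard 2-forms and bivectors as maps by contraction in the first slot. A star on an endomorphism denotes its transpose, so $IQ=QI^*$. We put $d^cf=-I^*df$, so $dd^c=2i\partial\bar\partial$.

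A **solution** is a closed real 2-form $F$ with
$$E_I(F):=FI+I^*F-FQF=0 .$$
For a solution put $I_F=I-QF$. The equation reads $FI_F+I^*F=0$, so
$$q_F(X):=F(X,IX)=F(X,I_FX).\tag{1}$$
We call a 2-form $F$ **positive** if $F(X,IX)>0$ for all $X\neq0$.

We use the following theorem of Gualtieri ([G1, Thm. 6.2], [G2]; see also [BGZ, §1]). For any solution, $I_F$ is an integrable complex structure and $Q-iI_FQ$ is a holomorphic Poisson structure for it. The positive solutions are exactly the generalized Kähler structures of symplectic type with $I_-=I$ and Poisson tensor $\sigma$. Here $I_+=I_F$, $g(X,X)=q_F(X)$ and $Q=\frac12[I_+,I_-]g^{-1}$.

Following [ASU2], let $\mathcal{GK}_{\sigma,\alpha}$ be the set of positive solutions in the class $\alpha\in H^2(M,\mathbb R)$. For $t>0$, the map $F\mapsto F/t$ identifies $\mathcal{GK}_{\sigma,t\alpha}$ with $\mathcal{GK}_{t\sigma,\alpha}$. So a small class and a small Poisson tensor are the same restriction.

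### Previous results

* On a del Pezzo surface, Hitchin [H] used the Hamiltonian flow of $\log|\sigma|^2$ to construct solutions in $tc_1(M)$ that are positive for **small** $t>0$. He also showed that on a Kähler surface with $c_1\ne0$ and $\sigma\neq0$, the class of a positive solution must be Kähler.
* Bonechi, Qiu and Tarlini [BQT] solved this flow in elliptic functions for a toric $\sigma$ on $\mathbb{CP}^2$, and computed the generalized Kähler potential. Their metric is positive for **small** $t$.
* Goto [Go] and Gualtieri [G2] proved that if $H^{0,2}(M)=0$ and $\alpha$ is Kähler, then $\mathcal{GK}_{t\sigma,\alpha}\neq\emptyset$ for **small** $t$.
* Apostolov, Pym and Streets [APS] recently constructed structures of constant scalar curvature, again for **small** Poisson tensors. They leave large tensors for future work.
* For torus-invariant $\sigma$, the invariant structures are described by convex potentials [Bo, W, ASU1]. This does give large examples, including for the tensor of [BQT]. It does not address the positivity of Hitchin's flow, or non-invariant $\sigma$.

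To my knowledge, existence for large $\sigma$ was open even on $\mathbb{CP}^2$ with $\sigma$ vanishing on a smooth cubic.

### New results

**Theorem A.** *Let $M$ be a compact Kähler surface, and let $\sigma\not\equiv0$ be a holomorphic Poisson structure with at least one zero. Then*
$$\mathcal{GK}_{\sigma,\alpha}\neq\emptyset\iff\alpha\text{ is a Kähler class.}$$

The new implication is $\Leftarrow$. Nothing is assumed about the size or symmetry of $\sigma$, and its divisor may be singular, reducible or non-reduced.

The existence of a zero is necessary. If $\sigma$ has no zero, then $\Omega=Q^{-1}(I+i)$ is a holomorphic 2-form, and $\Omega-F$ has type $(2,0)$ for $I_F$. Hence $(\Omega-F)^2=0$ and $\alpha^2=2\alpha\cdot[\Omega]$, which no Kähler class satisfies.

The second theorem concerns Hitchin's flow itself, in any dimension. We make the following assumption.

> **(H)** $L$ is an ample line bundle with nonzero holomorphic sections $s_1,\dots,s_N$, and $\sigma$ vanishes on their common zero set $B$. If $f_j$ represents $s_j$ in a local trivialization, there is a holomorphic vector field $v$ with $Q\,df_j=f_jv$ for all $j$.

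For a Hermitian metric $h$ on $L$, let $\omega\in c_1(L)$ be its curvature form and put
$$\rho=-\tfrac1{4\pi}\log\sum_j|s_j|_h^2 .$$
The field $V=Q\,d\rho$ extends smoothly to $M$ (see §3). Its flow $\varphi_t$ is *Hitchin's flow*, and
$$F^h_t=\int_0^t\varphi_u^*\omega\,du\in tc_1(L)$$
is a solution with $I_+=\varphi_t^*I$.

**Theorem B.** *Assume (H). For every $T>0$ there is a positively curved metric $h$ on $L$ such that $F^h_t$ is positive for all $0<t\le T$.*

*This applies to every del Pezzo surface and every $\sigma\not\equiv0$, with $L=K_M^{-1}$, $N=1$ and $s_1=\sigma$. In that case the dependence on $T$ is unavoidable: no positively curved $h$ works for all $t>0$.*

Theorem B also covers the Sklyanin structures on $\mathbb{CP}^3$, and examples on every $\mathbb{CP}^n$ with $n\geq 2$ (§3). In §4 we return to the example of [BQT]. Theorem C there shows that their metric degenerates at time $\sqrt3\,\pi$, and gives elliptic-function formulas that stay positive on any prescribed time interval.

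The main idea is that positivity is never lost where $\sigma$ vanishes. So we run the flow for the full time near the zero set and for a short time far from it. Interpolating between the two times creates a large extra term, but Lemma 2 shows that its *negative part* is small. This is an analogue, for the nonlinear equation $E_I(F)=0$, of symplectic inflation [LM].

## 2. Two lemmas

Norms are taken with respect to a fixed $I$-Hermitian metric. We use the following compactness fact several times.

> **(C)** Let $f_0,f_1$ be continuous functions on a compact space. If $f_1\ge0$, and $f_0>0$ wherever $f_1=0$, then $f_0+Af_1>0$ for all large $A$.

Since $(I-QF)^*=I^*-FQ$, expanding gives
$$E_I(F+G)=E_I(F)+E_{I-QF}(G).\tag{2}$$

The first lemma is the flow construction of [H, G1]. We include the proof to fix signs.

**Lemma 1.** *Let $\rho_t$ be real functions on a dense open set such that $V_t=Q\,d\rho_t$ and $\omega_t=dd^c\rho_t$ extend to smooth families on $M$. Then the flow $\varphi_t$ of $V_t$ preserves $Q$. Moreover $F_t=\int_0^t\varphi_u^*\omega_u\,du$ is a solution, and $I-QF_t=\varphi_t^*I$.*

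*Proof.* The field $V_t$ is Hamiltonian on a dense set, so it preserves $Q$. Let $f$ be a local holomorphic function and $Z=Q\,df$, a holomorphic vector field. Then $V_tf=-Z\rho_t$. Differentiating $I^*df=i\,df$ along $V_t$ gives
$$(\mathcal L_{V_t}I)^*df=2i\,\bar\partial(V_tf)=-\iota_Z\,dd^c\rho_t=-\omega_tQ\,df .$$
Hence $\mathcal L_{V_t}I=-Q\omega_t$. Integrating gives $I_t:=\varphi_t^*I=I-QF_t$. Finally,
$$\tfrac{d}{dt}E_I(F_t)=\dot F_tI_t+I_t^*\dot F_t=0,$$
because $\dot F_t=\varphi_t^*\omega_t$ has type $(1,1)$ for $I_t$. ∎

The second lemma is pointwise linear algebra.

**Lemma 2.** *Let $F$ be the value of a solution at a point, and $J=I-QF$. For a covector $\xi$ and a number $\lambda\ge0$, put $G=-\lambda\,\xi\wedge J^*\xi$. Then $E_I(F+G)=0$ and*
$$q_{F+G}(X)\ \ge\ q_F(X)-\tfrac\lambda2\,|F|^2\,|Q\xi|^2\,|X|^2 .$$

*Proof.* The form $G$ has type $(1,1)$ for $J$, so $GJ+J^*G=0$. The map $JQ=IQ-QFQ$ is skew, so $Q(\xi,J^*\xi)=0$ and therefore $GQG=0$. Thus $E_J(G)=0$, and (2) gives the first claim.

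Put $\gamma=F(Q\xi,\cdot)$, so that $-J^*\xi=-I^*\xi+\gamma$. Completing squares,
$$G(X,IX)=\lambda\big[\xi(X)^2+\xi(IX)^2+\xi(X)\gamma(IX)-\xi(IX)\gamma(X)\big]\ge-\tfrac\lambda4\big[\gamma(X)^2+\gamma(IX)^2\big].$$
The estimate follows from $|\gamma|\le|F|\,|Q\xi|$. ∎

The error involves $|Q\xi|$ and not $|\xi|$. In our applications $\xi$ has a logarithmic pole, while $Q\xi$ is bounded.

## 3. Proof of Theorem B

### The flow

Start with any metric $h$ of curvature $\omega>0$. Locally $|s_j|_h^2=e^{-4\pi w}|f_j|^2$ with $\omega=dd^cw$. By (H),
$$V=Q\,d\rho=Q\,dw-\tfrac1{4\pi}(v+\bar v),$$
which is smooth. The function $-\frac1{4\pi}\log|s_1|^2_h$ has the same Hamiltonian field, and its $dd^c$ is $\omega$. So Lemma 1 shows that $F_t=F_t^h$ is a solution with $I_t:=\varphi_t^*I=I-QF_t$.

On $M\setminus B$ we have
$$dd^c\rho=\omega-\eta,$$
where $\eta\ge0$ is the pullback of the Fubini–Study form by $[s_1:\dots:s_N]$. If $N=1$, then $\eta=0$.

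The function $\rho$ is proper on $M\setminus B$ and is conserved by the flow, so the flow preserves $M\setminus B$. The ratios $s_i/s_j$ are Casimir functions by (H), so they are conserved too. Put
$$\beta_t=\varphi_t^*d^c\rho=-I_t^*d\rho,\qquad\text{so that}\qquad d\beta_t=\varphi_t^*\omega-\eta .$$

At a point of $B$ we have $Q=0$. Hence $I_t=I$ there, so $d\varphi_t$ is complex linear and $\varphi_t^*\omega$ is positive at that point for every $t$. Also $F_t/t$ extends smoothly to $t=0$, with value $\omega$. By compactness there are a neighbourhood $U$ of $B$ and constants $c,C>0$ and $0<\delta<T$ such that
$$q_{F_\tau}(X)\ge c\tau|X|^2\quad\text{for }(x,\tau)\in(U\times[0,T])\cup(M\times[0,\delta]),\ X\in T_xM,\tag{3}$$
and $|F_\tau|\,|V|\le C\tau$ on $M\times[0,T]$.

### The new metric

Choose $R$ with $\{\rho\ge R\}\subset U$. Choose a smooth function $a:\mathbb R\to[\delta/T,1]$ such that
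$$a=\delta/T\text{ on }(-\infty,R],\qquad a=1\text{ near }+\infty,\qquad 0\le a'\le \frac{c}{C^2T^2}.$$
Let $\chi$ satisfy $\chi'=a$ and $\chi(r)=r$ for large $r$. The function $\chi(\rho)-\rho$ vanishes near $B$, so
$$\tilde h=h\,e^{-4\pi(\chi(\rho)-\rho)}$$
is a smooth metric on $L$. Its Hamiltonian is $\chi(\rho)$.

Below, $a$ and $a'$ are evaluated at $\rho$. The curvature of $\tilde h$ equals $\omega$ near $B$. Off $B$ it is
$$\tilde\omega=\eta+d(a\,d^c\rho)=a\omega+(1-a)\eta+a'\,d\rho\wedge d^c\rho>0 .$$
The new vector field is $aV$. Since $\rho$ is conserved, its flow is
$$\tilde\varphi_t(x)=\varphi_{\tau(x)}(x),\qquad \tau=t\,a(\rho).$$

This flow preserves the ratios $s_i/s_j$, and hence it preserves $\eta$. Since $IQ$ is skew, $d^c\rho(V)=-d\rho(IQ\,d\rho)=0$. The chain rule therefore gives $\tilde\varphi_u^*d^c\rho=\beta_{ua}$, with no term in $da$. Consequently, on $M\setminus B$,
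$$F^{\tilde h}_t=t\eta+d\int_0^{\tau}\beta_u\,du=F_\tau+(t-\tau)\eta-ta'\,d\rho\wedge I_\tau^*d\rho .\tag{4}$$

Let $0<t\le T$. Outside $U$ we have $\tau\le\delta$, so (3) applies at every point. The term $(t-\tau)\eta$ is semipositive. Lemma 2 with $\xi=d\rho$ and $\lambda=ta'$ now gives
$$q_{F_t^{\tilde h}}(X)\ge\Big(c\tau-\tfrac12ta'C^2\tau^2\Big)|X|^2\ge\tfrac12c\tau|X|^2 .$$
Near $B$ we have $F_t^{\tilde h}=F_t$, which is positive by (3). This proves the first assertion of Theorem B.

### Examples

On a surface, $\sigma=f\,\partial_1\wedge\partial_2$ locally, and $Q\,df$ is divisible by $f$. So (H) holds on a del Pezzo surface with $s_1=\sigma$.

For higher-dimensional examples, let $P_1,\dots,P_{n-1}$ be nonconstant homogeneous polynomials on $\mathbb C^{n+1}$ whose degrees sum to $n+1$. The Jacobian bracket
$$\{f,g\}=\det\frac{\partial(f,g,P_1,\dots,P_{n-1})}{\partial(x_0,\dots,x_n)}$$
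is quadratic, so it descends to $\mathbb{CP}^n$. Take the $s_j$ to be powers of the $P_j$ of a common degree. They are Casimir functions on $\mathbb C^{n+1}$, so on the chart $x_i\ne0$ we can take $v$ to be a constant multiple of $\{x_i,\cdot\}/x_i$.

Where all the $P_j$ vanish, the Euler field lies in $\bigcap\ker dP_j$. Where the bivector is nonzero, this intersection is the 2-plane that it spans. So the projected bivector vanishes on $B$, and (H) holds. Two quadrics in $\mathbb{CP}^3$ give the Sklyanin structures.

### No metric works for all time

Let $M$ be del Pezzo and $\omega>0$, and suppose that $F_t$ is positive for all $t>0$. Let $p\in M\setminus B$ be a minimum point of $\rho$, with Hessian $S\ge0$. Then $p$ is fixed by the flow and $Q$ is invertible at $p$. At $p$ we have
$$I_t=e^{-tA}Ie^{tA},\qquad F_t=Q^{-1}(I-I_t),\qquad\text{where }A=QS .$$

Suppose first that $S>0$. Then $A$ is skew with respect to $S$, so $e^{t_nA}\to1$ for some sequence $t_n\to\infty$. Hence $F_{t_n-\epsilon}\to F_{-\epsilon}=-\epsilon\omega+O(\epsilon^2)$ at $p$. For small $\epsilon>0$ this contradicts positivity.

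Suppose now that $S$ is singular. The matrix $A$ has the same spectrum as the singular skew matrix $S^{1/2}QS^{1/2}$, namely $\{0,0,\pm i\nu\}$ with $\nu$ real. So $\operatorname{tr}(II_t)$ is a finite sum of polynomials in $t$ times exponentials $e^{ik\nu t}$, $k\in\mathbb Z$.

For $t>0$ the map $II_t$ is orthogonal for the metric $q_{F_t}$, so its trace is bounded. A bounded sum of this form is periodic. Thus the trace returns to its initial value $-4$ at some $t>0$. Then $II_t=-1$, so $I_t=I$ and $F_t=0$ at $p$. This is again a contradiction. ∎

## 4. The toric structure on $\mathbb{CP}^2$

Write $z_j=e^{x_j+i\theta_j}$ and put
$$(y^1,y^2,y^3)=\frac{(|z_1|^2,|z_2|^2,1)}{1+|z_1|^2+|z_2|^2},\qquad c_3=y^1y^2y^3 .$$
Take $Q=-\pi(\partial_{x_1}\wedge\partial_{x_2}-\partial_{\theta_1}\wedge\partial_{\theta_2})$. The Fubini–Study metric gives $\rho=-\frac1{4\pi}\log c_3$, so $\partial\rho/\partial x_j=(3y^j-1)/2\pi$. Hitchin's flow fixes $\theta$ and satisfies
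$$\dot y^1=y^1(y^2-y^3)\quad\text{and its cyclic permutations.}\tag{5}$$

This is the flow of [BQT], with the same time parameter. They introduce a coordinate $s$ by
$$y^k=\frac{c_3}{\frac1{12}-\wp\big(\varpi_2+\frac{\varpi_1}{\pi}(s+\frac{2\pi k}3)\big)},$$
where $\wp$ has invariants $g_2=\frac1{12}-2c_3$ and $g_3=\frac{c_3}6-\frac1{216}-c_3^2$, and half-periods $\varpi_1,\varpi_2$. They show that $\varphi_u$ is the shift $s\mapsto s+\pi u/\varpi_1$. Write $y^k_u=y^k\circ\varphi_u$.

**Theorem C.**

*(a) The metric of [BQT] vanishes along the torus $c_3=1/27$ at time $t=\sqrt3\,\pi$.*

*(b) Given $T>0$, let $\chi$ be as in §3. For $0<t\le T$ put $\tau=t\chi'(\rho)$, a function of $c_3$. The following data extend to a positive definite generalized Kähler structure on $\mathbb{CP}^2$:*
$$I_+=\Psi^*I,\qquad\Psi(c_3,s,\theta)=(c_3,\,s+\pi\tau/\varpi_1,\,\theta),$$
$$F=\sum_{j=1}^2dP_j\wedge d\theta_j,\qquad P_j=\frac1{2\pi}\int_0^\tau(3y^j_u-1)\,du .$$
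*On the open orbit, $F=dd^cK$ with respect to the local complex coordinates $\frac12(x_j+x_j\circ\Psi)+i\theta_j$, where*
$$K=t\chi(\rho)-\frac3{8\pi}\int_0^\tau\sum_{k=1}^3y^k_u\log\frac{y^k_u}{y^k}\,du .$$

For $\chi(r)=r$ this is the potential of [BQT], up to the factor $-1/\pi$ coming from our normalization of $Q$.

*Proof.* (a) The linearization of (5) at $y=(\frac13,\frac13,\frac13)$ has eigenvalues $\pm i/\sqrt3$. So at $t=\sqrt3\,\pi$, the map $d\varphi_t$ is $-1$ on the $x$-directions and $+1$ on the $\theta$-directions. Since $I$ exchanges these directions, $I_+=-I$ there. By (1), $q_F=0$.

(b) Positivity and the formulas for $I_+$ and $F$ follow from §3 and (4), because $\beta_u=\frac1{2\pi}\sum_j(3y_u^j-1)\,d\theta_j$.

For the potential, put $H=\chi(\rho)$. Its flow is $\dot x=\Lambda\nabla H$ for a constant skew matrix $\Lambda$. Thus $P=\int_0^t\nabla H(x(u))\,du$ and $x(t)=x+\Lambda P$. The midpoint of $x$ and $x(t)$ is $m=x+\frac12\Lambda P$.

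For $X\neq0$ in the $x$-directions,
$$dP(X)\cdot dm(X)=dP(X)\cdot X=q_F(X)>0 .$$
So $(m,\theta)$ is a local coordinate system. Since $H$ is conserved and $\Lambda$ is skew,
$$\tfrac d{dt}(P\cdot dm)=\dot P\cdot\big(dx(t)-\tfrac12\Lambda\,dP\big)+\tfrac12P\cdot\Lambda\,d\dot P=d\big(H-\tfrac12\dot P\cdot\Lambda P\big).$$
Integrating in time and rescaling the integration variable by $\chi'(\rho)$ gives $P\cdot dm=dK$, with
$$K=tH-\tfrac12\int_0^\tau(\nabla\rho\circ\varphi_u)\cdot(x\circ\varphi_u-x)\,du .$$
Now substitute $x_j=\frac12\log(y^j/y^3)$, and use $\sum_k y_u^k=1$ and $\sum_k\log(y^k_u/y^k)=0$. This gives the stated $K$. In the coordinates $m+i\theta$ we have $d^cK=P\cdot d\theta$, so $dd^cK=F$. ∎

## 5. Inflation along the anticanonical divisor

In this section $M$ is a compact complex surface, $\sigma\not\equiv0$ has nonempty zero set $D$, and $c_1=c_1(M)$. We assume no positivity of $K_M^{-1}$.

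**Proposition 3.** *Let $F_0$ be a positive solution and $T>0$. Suppose that $[F_0]+Tc_1$ has positive degree on every irreducible component of $D$. Then $[F_0]+Tc_1$ contains a positive solution.*

Put $J=I-QF_0$. Then $\sigma_J=Q-iJQ$ is a holomorphic anticanonical section of $(M,J)$ with zero set $D$. Both $I$ and $J$ are tamed by $F_0$, so they have the same first Chern class.

Take a smooth family of Hermitian metrics $h_t$, $0\le t\le T$, on the anticanonical bundle of $(M,J)$. Put $\rho_t=-\frac1{4\pi}\log|\sigma_J|^2_{h_t}$. As in §3, $V_t=Q\,d\rho_t$ and $\omega_t=dd^c_J\rho_t$ extend smoothly to $M$. Let $\varphi_t$ be the flow of $V_t$. It preserves $Q$, and hence $D$. By Lemma 1 and (2),
$$F_t=F_0+\int_0^t\varphi_u^*\omega_u\,du\ \in\ [F_0]+tc_1$$
is a solution, and $J_t:=I-QF_t=\varphi_t^*J$. We call such a family $(F_t)$ a **path**.

We first construct a path that is positive at the points of $D$. For $x\in D$, let $N_x\subset T_xM$ be the space of directions in which the derivative of $Q$ vanishes. If $\sigma=f\,\partial_1\wedge\partial_2$ locally, then $N_x=\ker df_x$.

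**Lemma 4.** *Let $(F_t)$ be a path, and let $k_t\in C^\infty(M,\mathbb R)$ be a smooth family with $k_0=0$. There is a path $(F_t')$ such that $F'_t=F_t+dd^ck_t$ on $N_x$ for all $x\in D$. If every $dk_t$ vanishes at the points of $D$, the equality holds on all of $T_xM$.*

*Proof.* Let $\psi_t$ be the flow of $W_t=Q\,d\dot k_t$. The Hamiltonian $\rho_t+\dot k_t\circ\varphi_t^{-1}$ comes from a smooth family of metrics, and its flow is $\varphi_t\circ\psi_t$. Since $J_t^*=I^*-F_tQ$, its path satisfies
$$\dot F_t'=\psi_t^*\big(\dot F_t+dd^c_{J_t}\dot k_t\big)=\psi_t^*\big(\dot F_t+dd^c\dot k_t+d(\iota_{W_t}F_t)\big).$$

Fix $x\in D$. Let $N=N_x$, or $N=T_xM$ under the extra hypothesis. For every $t$, the field $W_t$ vanishes at $x$ together with its derivatives in the directions of $N$. Hence $\psi_t(x)=x$, the map $d\psi_t$ is the identity on $N$, and $d(\iota_{W_t}F_t)$ vanishes on $N\times N$. Integrating in $t$ proves the lemma. ∎

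The next lemma is a standard gluing argument; compare [DP].

**Lemma 5.** *Let $\gamma$ be a smooth real 2-form on $M$ with positive integral over each irreducible component of $D$. Then there is $k\in C^\infty(M,\mathbb R)$ such that $\gamma+dd^ck$ is positive on $T_xM$ for all $x\in D$.*

*Proof.* Give $D$ its reduced structure, and let $\Sigma$ be its finite singular set. Add to $\gamma$ the $dd^c$ of a large cut-off multiple of $|z|^2$, in a chart centred at each point of $\Sigma$. We may then assume that $\gamma$ is positive near $\Sigma$.

Let $p_1,\dots,p_l$ be the points over $\Sigma$ in the normalization of $D$. For small $\epsilon>0$, we can solve on the normalization
$$\gamma+dd^cw=\nu+\epsilon\sum_i\delta_{p_i},$$
where $\nu$ is a smooth positive area form with the appropriate mass on each component. The function $w$ is smooth away from the $p_i$ and tends to $-\infty$ at them.

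Choose $A$ so large that $\gamma$ is positive wherever $w\le-A$. Choose a smooth convex function $\zeta$ that is constant on $(-\infty,-A-1]$ and has $\zeta'=1$ on $[-A,\infty)$. On the curve $D\setminus\Sigma$,
$$\gamma+dd^c\zeta(w)=(1-\zeta')\gamma+\zeta'\nu+\zeta''\,dw\wedge d^cw>0 .$$
The function $\zeta(w)$ equals one fixed constant near $\Sigma$. So it extends to a smooth function $k'$ on $M$ that is constant near $\Sigma$.

Let $s_D$ be a defining section of the reduced curve $D$. At points of $D$, the form $dd^c|s_D|^2$ is semipositive. Its kernel is $T_xD$ at smooth points and $T_xM$ at points of $\Sigma$. The form $\gamma+dd^ck'$ is positive on these kernels. By (C), applied to unit tangent vectors over $D$, we can take $k=k'+A'|s_D|^2$ with $A'$ large. ∎

*Proof of Proposition 3.*

**Step 1: a path positive along $D$.** Take any path. Each $F_t$ has positive degree on each component of $D$, since this holds at $t=0$ and $t=T$.

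For each $t$, Lemma 5 gives a function $k$ that makes $F_t+dd^ck$ positive along $D$. The same function works for nearby $t$, and near $t=0$ we can use $k=0$. Positivity is a convex condition, so a partition of unity in $t$ gives a smooth family $k_t$ with $k_0=0$. By Lemma 4 we obtain a path, again written $F_t$, that is positive on every $N_x$.

Apply Lemma 4 once more, with $k_t=At|\sigma|^2$. For $x\in D$ and $X\in T_xM$, this changes $q_{F_t}(X)$ to
$$q_{F_t}(X)+A\,t\,(dd^c|\sigma|^2)(X,IX).$$
The coefficient of $A$ is a positive multiple of $t\,|df(X)|^2$. It vanishes only if $t=0$ or $X\in N_x$, and in both cases $q_{F_t}(X)>0$ for $X\neq0$. By (C), for large $A$ the new path is positive on $T_xM$ for all $x\in D$ and all $t\in[0,T]$.

Fix this path. There are an open neighbourhood $U$ of $D$ and a constant $c>0$ with
$$q_{F_t}(X)\ge c|X|^2\quad\text{over }U,\text{ for all }t\in[0,T].\tag{6}$$

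**Step 2: a time that depends on the point.** On $M\setminus D$ put
$$r_t=\rho_t\circ\varphi_t,\qquad\beta_t=-J_t^*dr_t,\qquad\text{so that}\qquad d\beta_t=\dot F_t .$$
We have $Q\,dr_t=\varphi_t^*V_t$. Since $V_t\rho_t=0$, we also have $\dot r_t=\dot\rho_t\circ\varphi_t$. Both extend smoothly to $M\times[0,T]$. So for some $C>0$,
$$|\dot r_t|\le C,\qquad|F_t|\,|Q\,dr_t|\le C .$$
In particular, $r_t\to+\infty$ at $D$ uniformly in $t$.

Choose $\epsilon>0$ with $\epsilon C\le\frac12$ and $\epsilon C^2<c$. Choose $R$ larger than all values of $r_t$ on $(M\setminus U)\times[0,T]$. Let $b:\mathbb R\to[0,T]$ be smooth, with
$$b=0\text{ on }(-\infty,R],\qquad b=T\text{ near }+\infty,\qquad0\le b'\le\epsilon .$$

For $x\notin D$, the function $t\mapsto t-b(r_t(x))$ has derivative at least $\frac12$. It is $\le0$ at $t=0$ and $\ge0$ at $t=T$. It therefore has a unique zero $\tau(x)\in[0,T]$. The function $\tau$ is smooth by the implicit function theorem, applied after extending the path slightly beyond $[0,T]$.

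We have $\tau=T$ near $D$, and $\tau=0$ near $M\setminus U$. Differentiating $\tau=b(r_\tau)$ gives
$$d\tau=\lambda\xi,\qquad\xi=(dr_t)|_{t=\tau},\qquad\lambda=\frac{b'}{1-b'\dot r_\tau}\in[0,2\epsilon].$$

**Step 3: the solution.** Define
$$\hat F=F_T-d\int_\tau^T\beta_t\,dt .$$
The 1-form $\int_\tau^T\beta_t\,dt$ vanishes near $D$. So $\hat F$ is a smooth closed form on $M$ in the class $[F_0]+Tc_1$, and it equals $F_T$ near $D$. On $M\setminus D$,
$$\hat F=F_\tau+d\tau\wedge\beta_\tau=F_\tau-\lambda\,\xi\wedge J_\tau^*\xi .$$
Lemma 2 gives $E_I(\hat F)=0$. Together with (6), it also gives $q_{\hat F}(X)\ge(c-\epsilon C^2)|X|^2$ over $U$. Outside $U$ we have $\hat F=F_0$. Hence $\hat F$ is a positive solution. ∎

## 6. Proof of Theorem A

We need a positive solution from which to start inflating. The next lemma supplies it by perturbing a degenerate solution with a short flow, as in [H] and [CG].

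**Lemma 6.** *Let $\mu:(M,\sigma)\to(M',\sigma')$ be a holomorphic Poisson map from the surface $M$ to a compact complex manifold, and let $F'$ be a positive solution on $M'$. Suppose that some curvature form $\omega$ of $K_M^{-1}$ is positive on $\ker d\mu$ at every point. Then $\mu^*[F']+\delta c_1$ contains a positive solution for all small $\delta>0$.*

*Proof.* Since $\mu$ is holomorphic and Poisson, $F_0=\mu^*F'$ is a solution. Put $J=I-QF_0$. We have $q_{F_0}\ge0$, with equality exactly on $\ker d\mu$. For $Y\in\ker d\mu$ we have $F_0Y=0$, and so $JY=IY$. By (C) there are $A,c>0$ with
$$Aq_{F_0}(Y)+\omega(Y,JY)\ge c|Y|^2\quad\text{for all }Y .$$

Let $\varphi_t$ be the flow of Lemma 1 for $-\frac1{4\pi}\log|\sigma|_h^2$, where $h$ has curvature $\omega$. By (2),
$$F_\delta=\int_0^\delta\varphi_u^*\omega\,du+\varphi_\delta^*F_0=\varphi_\delta^*\Big(F_0+\int_{-\delta}^0\varphi_u^*\omega\,du\Big)$$
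is a solution in the required class, and $I-QF_\delta=\varphi_\delta^*J$. Put $Y=d\varphi_\delta(X)$. By (1), for $0<\delta\le1/A$,
$$q_{F_\delta}(X)=q_{F_0}(Y)+\delta\,\omega(Y,JY)+O(\delta^2)|Y|^2\ge\big(c\delta-O(\delta^2)\big)|Y|^2 .$$
This is positive for small $\delta$. ∎

*Proof of Theorem A.* The pairing of $\sigma$ with a holomorphic 2-form is a constant function with a zero. Hence $h^{2,0}(M)=0$. So $M$ is projective, $H^2(M,\mathbb R)$ is spanned by divisor classes, and the Kähler cone is the ample cone.

**Necessity** is Hitchin's argument [H, §5]. A positive solution tames $I$. Its class therefore has positive square and positive degree on every curve. It is ample by the Nakai–Moishezon criterion for real classes [CP].

**Sufficiency** is proved by induction on $b_2(M)$. Let $\alpha$ be Kähler and put
$$t_0=\sup\{t:\alpha-tc_1\text{ is ample}\},\qquad\alpha_0=\alpha-t_0c_1 .$$
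The divisor of $\sigma$ is nonzero and effective, so $c_1\cdot\alpha>0$ and $0<t_0<\infty$. The class $\alpha_0$ is nef but not ample, and $t_0^{-1}\alpha_0-K_M=t_0^{-1}\alpha$ is ample.

We use the base-point-free theorem for real divisors [BCHM, Thm. 3.9.1]: on a smooth projective variety, a nef real divisor $\Delta$ is semiample if $r\Delta-K$ is nef and big for some $r>0$. After Stein factorization, it gives a surjective morphism $\mu:M\to M'$ with connected fibres onto a normal projective variety, and an ample real class $\alpha'$ with $\alpha_0=\mu^*\alpha'$.

We claim that $M'$ is smooth, that $\mu$ is Poisson for some $\sigma'$ on $M'$, and that $\alpha'$ contains a positive solution $F'$.

*Case $\dim M'\le1$.* Then $M'$ is a point or a smooth curve, and $\mu$ is Poisson for $\sigma'=0$. Take $F'=0$ on a point, and a Kähler form in $\alpha'$ on a curve.

*Case $\dim M'=2$.* Then $\mu$ is birational. It is not an isomorphism, because $\alpha_0$ is not ample. A contracted curve $E$ has $\alpha_0\cdot E=0$. Hence $E^2<0$ by the Hodge index theorem, and $K_M\cdot E=-\alpha\cdot E/t_0<0$. By adjunction, $E$ is a $(-1)$-curve.

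Two distinct contracted curves satisfy $(E+E')^2<0$, again by the Hodge index theorem, so they are disjoint. Thus $\mu$ is the blow-down of disjoint $(-1)$-curves. In particular $M'$ is smooth and $b_2(M')<b_2(M)$.

By Hartogs' theorem, $\sigma$ descends to a Poisson structure $\sigma'\not\equiv0$ on $M'$, and $\mu$ is Poisson. The section $\sigma'$ has a zero, since otherwise its inverse would pull back to a nonzero holomorphic 2-form on $M$. The induction hypothesis now provides $F'$. This proves the claim.

Choose Kähler forms $\kappa\in\alpha$ and $\kappa'\in\alpha'$, with $\kappa'=0$ if $M'$ is a point. The form
$$\omega=(\kappa-\mu^*\kappa')/t_0$$
represents $c_1$, so it is a curvature form of $K_M^{-1}$ by the $\partial\bar\partial$-lemma. It is positive on $\ker d\mu$. By Lemma 6, the class $\alpha_0+\delta c_1$ contains a positive solution for some $0<\delta<t_0$.

Finally, $\alpha=(\alpha_0+\delta c_1)+(t_0-\delta)c_1$ has positive degree on every curve. Proposition 3 with $T=t_0-\delta$ gives a positive solution in $\alpha$. ∎
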